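\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=27mm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\def\RE{\mathbb R}
\def\Om{\Omega}
\def\pa{\partial}
\def\na{\nabla}
\def\eps{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\cN{\mathcal N}
\def\cP{\mathcal P}
\def\cA{\mathcal A}
\def\cQ{\mathcal Q}
\DeclareMathOperator{\dist}{dist}

\title{Nonlinear diffusion with a small piece\\ of stationary level surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider a substance that diffuses according to $u_t=\Delta\phi(u)$ into an initially empty container in $\RE^N$, either from a boundary kept at density $1$ or from a full exterior. Let the boundary be bounded and of class $C^2$. Suppose that, along a sequence of times tending to $0$, the density is spatially constant on a set of Hausdorff dimension greater than $N-2$, made of regular points of the distance function. We show that the boundary is then a sphere or two concentric spheres. The threshold $N-2$ is sharp. No smoothness of the boundary is needed if the set lies on a regular level of the distance function; this settles a problem of Magnanini and Sakaguchi. For $N\le3$ we also remove the boundedness assumption, and only hyperplanes and circular cylinders have to be added to the list. The proofs rest on a pointwise short-time expansion, which replaces the balance law of the heat equation.
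\end{abstract}

\section{Introduction}
\subsection{Background}

Let $\Om$ be a domain in $\RE^N$, $N\ge2$, with $\pa\Om=\pa(\RE^N\setminus\overline\Om)\ne\emptyset$, and let
\[
\phi\in C^2(\RE),\qquad \phi(0)=0,\qquad 0<\delta_1\le\phi'\le\delta_2 .
\]
Throughout, $u$ is the bounded solution of either the initial-boundary value problem
\begin{equation}\label{ibvp}
u_t=\Delta\phi(u)\ \text{ in }\Om\times(0,\infty),\quad u=1\ \text{ on }\pa\Om\times(0,\infty),\quad u=0\ \text{ on }\Om\times\{0\},
\end{equation}
or the Cauchy problem
\begin{equation}\label{cauchy}
u_t=\Delta\phi(u)\ \text{ in }\RE^N\times(0,\infty),\quad u=\chi_{\RE^N\setminus\Om}\ \text{ on }\RE^N\times\{0\}.
\end{equation}
As in \cite{MS4}, solutions are classical and attain their initial values in $L^1_{loc}$. In \eqref{ibvp} they are continuous up to $\pa\Om$ for $t>0$, and for rough $\Om$ their existence is assumed. We write $d(x)=\dist(x,\pa\Om)$.

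Magnanini and Sakaguchi proved the following result, first for $\Om$ and $D$ of class $C^2$ in \cite{MS2}, and then in the present form in \cite{MS4}.

\begin{theoremA}[\cite{MS2,MS4}]
Let $\pa\Om$ be bounded, and let $D$ be a $C^1$ domain with bounded boundary and $\overline D\subset\Om$. Suppose that $u(\cdot,t)$ is constant on $\pa D$ for every $t>0$, or that $D$ is unbounded and $u(\cdot,t)$ is constant on each component of $\pa D$ for every $t>0$. Then $\pa\Om$ is a sphere.
\end{theoremA}

The proof has two ingredients. One is a nonlinear version of Varadhan's formula \cite{Va}, which shows that $d$ is constant on the level surfaces in question. The other is the method of moving planes. That method compares $u$ with its reflection in the whole domain, and so it needs a level surface facing every component of $\pa\Om$.

For the heat equation there is a second route \cite{MS1}. A balance law, together with the asymptotics of the heat content of balls, shows that a time-invariant level surface at distance $R$ from $\pa\Om$ forces
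\begin{equation}\label{MA}
\prod_{j=1}^{N-1}(1-R\ka_j)=\text{constant},
\end{equation}
where the $\ka_j$ are the principal curvatures of $\pa\Om$ with respect to the inward normal $\nu$. Aleksandrov's theorem then applies. In this way one component of $\pa D$, nearest to $\pa\Om$, suffices to show that $\pa\Om$ is one sphere or two concentric spheres \cite[Theorem 1.2]{MS4}. The balance law is unavailable for nonlinear $\phi$. Accordingly, it is left as an open problem in \cite{MS4} whether $\pa\Om$ must be a sphere when $D$ is bounded and the components of $\pa D$ carry different values of $u$.

Less is known for unbounded boundaries. Magnanini, Peralta-Salas and Sakaguchi \cite{MPS} showed that only planes and circular cylinders occur when $N=3$, $\phi(s)=s$, $\pa\Om$ is connected and $u$ solves \eqref{cauchy}. For nonlinear $\phi$, the results we know concern special classes of entire graphs \cite{MS3,S1}. Recent related work treats level surfaces lying on $\pa\Om$ \cite{S3} and, for the heat equation, discrete times \cite{CP} and non-constant boundary values \cite{BMM}.

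\subsection{Main results}

Let $f$ be the decreasing solution on $\RE$ of
\[
(\phi'(f)f')'+\tfrac12\xi f'=0,\qquad f(+\infty)=0,
\]
with $f(0)=1$ for problem \eqref{ibvp} and $f(-\infty)=1$ for problem \eqref{cauchy}; see \cite{AP} and \cite[Section 3]{MS3}. Let $\Pi(x)$ be the set of points of $\pa\Om$ nearest to $x$. Our first result describes $u$ itself, rather than its logarithm or its integral over a ball.

\begin{theorem}\label{th:asym}
Let $x\in\Om$ and $\Pi(x)=\{y\}$. Suppose that $\pa\Om$ is of class $C^\infty$ near $y$ and that $d(x)\ka_j(y)<1$ for all $j$. Then, as $t\to0^+$,
\[
u(x,t)=f\Big(\frac{d(x)}{\sqrt t}\Big)\big\{J(x)^{-1/2}+O(t)\big\},\qquad J(x)=\prod_{j=1}^{N-1}\big(1-d(x)\ka_j(y)\big).
\]
\end{theorem}

This gives \eqref{MA} without a balance law. The next term is determined in Proposition \ref{pr:exp}.

We call a set $Z\subset\Om$ \emph{stationary} if there is a sequence $t_i\to0^+$ such that each $u(\cdot,t_i)$ is constant on $Z$. We call $x\in\Om$ \emph{regular} if it is a regular point of $d$ in the usual sense: there is a unit vector $e$ with $e\cdot(y-x)>0$ for all $y\in\Pi(x)$. Every point with a unique nearest boundary point is regular. The symbol $\dim$ denotes Hausdorff dimension.

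\begin{theorem}\label{th:main}
Let $\Sigma$ be a connected component of a level set $\{x\in\Om:d(x)=R\}$, and let all its points be regular. Suppose that $\Sigma$ contains a stationary set $Z$ with $\dim Z>N-2$.
\begin{enumerate}
\item[\rm(i)] If $\Sigma$ is bounded, then $\pa\Om$ is a sphere or the union of two concentric spheres.
\item[\rm(ii)] If $\Sigma$ is unbounded and $N\le3$, then $\pa\Om$ consists of one or two parallel hyperplanes, or $N=3$ and $\pa\Om$ consists of one or two coaxial circular cylinders.
\end{enumerate}
\end{theorem}

No smoothness of $\pa\Om$ is assumed here. For the domains considered in \cite{MS2}, the hypothesis becomes entirely local.

\begin{theorem}\label{th:local}
Let $\pa\Om$ be of class $C^2$, and suppose that there is a stationary set $Z$ of regular points with $\dim Z>N-2$. If $\pa\Om$ is bounded, it is a sphere or the union of two concentric spheres. If $\pa\Om$ is unbounded and $N\le3$, it is as in Theorem \ref{th:main}{\rm(ii)}.
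\end{theorem}

\begin{corollary}\label{cor}
Let $D$ be a domain with $\overline D\subset\Om$.
\begin{enumerate}
\item[\rm(a)] If $D$ is Lipschitz and $\Gamma$ is a stationary component of $\pa D$ with $\dist(\Gamma,\pa\Om)=\dist(\pa D,\pa\Om)$, then Theorem \ref{th:main} applies with $\Sigma=\Gamma$.
\item[\rm(b)] If $\pa\Om$ is bounded and of class $C^2$ and $\pa D$ is stationary, then $\pa\Om$ is a sphere. No regularity of $D$ is required.
\end{enumerate}
\end{corollary}

Part (a) settles the problem raised in \cite{MS4}: spherical shells are the only domains to be added. In the case $N=3$ it also extends the classification in \cite{MPS} to nonlinear equations, to problem \eqref{ibvp} and to disconnected boundaries.

Two examples show the role of the hypotheses. A spheroid contains stationary $(N-2)$-dimensional spheres of regular points, so the threshold $N-2$ is sharp. Next, take $\phi(s)=s$ in \eqref{cauchy} and
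\[
\RE^N\setminus\Om=\{x_N\le-1,\ x_1\ge0\}\cup\{x_N\ge1,\ x_1\le0\}.
\]
Reflecting the second set in $\{x_N=0\}$, we see that this hyperplane is stationary. Its points with $x_1\ne0$ are regular. Hence, for unbounded boundaries, one cannot drop both the regularity of the level and the smoothness of $\pa\Om$.

We do not settle the case of unbounded surfaces for $N\ge4$. Nor do we treat stationary surfaces made of non-regular points, such as the mid-surface of a shell of constant width; for the heat equation these are studied in \cite{S2}.

The paper is arranged as follows. Section \ref{sec2} contains the proofs of Theorem \ref{th:main} and Corollary \ref{cor}. Section \ref{sec3} deals with short-time behavior, and Section \ref{sec4} with Theorem \ref{th:local}. In Section \ref{sec5} we prove a local rigidity result in dimension three. One calculation is deferred to Appendix \ref{app}.

\section{Symmetry results}\label{sec2}

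Rescaling time, we assume $\phi'(0)=1$. Put $v=\phi(u)$ and $b(v)=1/\phi'(u)$. Then $b\in C^1(\RE)$, $b(0)=1$, $b\ge b_1:=1/\delta_2$, and
\[
\cP v:=b(v)v_t-\Delta v=0 .
\]
By parabolic regularity \cite{LSU}, $v\in C^{2+\alpha,1+\alpha/2}_{loc}$ for all $\alpha<1$. Set $F=\phi(f)$ and define $\rho=\rho(x,t)$ by $v=F(\rho/\sqrt t)$. The nonlinear Varadhan formula of \cite{MS2,MS3}, which also follows from Lemma \ref{le:balls}, reads
\begin{equation}\label{var}
\rho(\cdot,t)\to d\quad\text{as }t\to0^+,\text{ locally uniformly in }\Om .
\end{equation}
In particular, $d$ is constant on every stationary set. We shall use results of Sections \ref{sec3} and \ref{sec5}, which rely only on the notation just introduced.

Although $u$ need not be analytic, its level surfaces are. Our proof combines a partial hodograph transform with Angenent's parameter trick \cite{An}, localized as in \cite{EPS}. An elliptic analogue is the analyticity of streamlines in \cite{CE}.

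\begin{lemma}\label{le:analytic}
If $x_0\in\Om$, $t_0>0$ and $\na u(x_0,t_0)\ne0$, then $\{x:u(x,t_0)=u(x_0,t_0)\}$ is a real analytic hypersurface near $x_0$.
\end{lemma}

\begin{proof}
Assume $v_{x_N}(x_0,t_0)\neq0$, and solve $v(x',x_N,t)=p$ for $x_N=\zeta(x',p,t)$. Let $p_0=v(x_0,t_0)$, and let $B$ be a small ball centered at $(x_0',p_0)$. In a small cylinder $Q=B\times(t_*,t_0]$, $\zeta$ satisfies the uniformly parabolic equation
\[
b(p)\zeta_t=\Delta'\zeta-\frac{2\na'\zeta\cdot\na'\zeta_p}{\zeta_p}+\frac{1+|\na'\zeta|^2}{\zeta_p^2}\,\zeta_{pp}.
\]
Let $\chi$ be smooth, zero near the parabolic boundary of $Q$, and equal to $1$ at $(x_0',p_0,t_0)$. For small $\tau\in\RE^{N-1}$ put $\zeta^\tau(x',p,t)=\zeta(x'+\tau\chi,p,t)$. The variable $p$ is not moved. Hence, by the chain rule, $\zeta^\tau$ solves an equation $\mathcal F(\tau,\zeta^\tau)=0$ which is rational in $\tau$ and in the derivatives of the unknown, and which is the original equation near the parabolic boundary.

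Let $\mathcal X$ consist of the $g\in C^{2+\alpha,1+\alpha/2}(\overline Q)$ that vanish on the parabolic boundary and have $g_t=0$ at $t=t_*$. Let $\mathcal Y$ consist of the functions in $C^{\alpha,\alpha/2}(\overline Q)$ that vanish at $t=t_*$. The map $(\tau,g)\mapsto\mathcal F(\tau,\zeta+g)$ is analytic from a neighborhood of the origin in $\RE^{N-1}\times\mathcal X$ into $\mathcal Y$. Its derivative in $g$ at the origin is an isomorphism \cite[Chapter IV, Theorem 5.2]{LSU}. Also, $\zeta^\tau-\zeta\to0$ in $\mathcal X$ as $\tau\to0$, since $\zeta$ has a H\"older exponent larger than $\alpha$. By the implicit function theorem, $\zeta^\tau$ is analytic in $\tau$. So is $\zeta^\tau(x_0',p_0,t_0)=\zeta(x_0'+\tau,p_0,t_0)$.
\end{proof}

Fix a stationary set $Z$ of regular points with $\dim Z>N-2$. Thus $u(\cdot,t_i)=a_i$ and $d=R$ on $Z$. We call a point of $\{d=R\}$ \emph{good} if it is regular and has a neighborhood in $\{d=R\}$ which is an analytic hypersurface on which $u(\cdot,t_i)=a_i$ for all large $i$. The good points form an open subset of $\{d=R\}$.

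\begin{lemma}\label{le:good}
The set $Z$ contains a good point, and every regular limit of good points is good.
\end{lemma}

\begin{proof}
Let $x_0$ be regular with $d(x_0)=R$, and take $e=e_N$. By the upper semicontinuity of $\Pi$, all points near $x_0$ are regular with the same $e$, so $d$ is strictly decreasing in $x_N$ near $x_0$. Choose a small cylinder $U=B'\times I$ around $x_0$, with $d>R$ on its bottom and $d<R$ on its top. Then $M=U\cap\{d=R\}$ is the graph of a continuous function $\zeta$ on the ball $B'$. By Lemma \ref{le:mu}(iii), we may assume that $u_{x_N}(\cdot,t_i)>0$ in $U$ for large $i$.

Suppose that $Z'\subset M$, $\dim Z'>N-2$, and $u(\cdot,t_i)=a_i$ on $Z'$ for all large $i$. By \eqref{var}, for large $i$ the set $U\cap\{u(\cdot,t_i)=a_i\}$ is the graph of a function $\zeta_i$ on all of $B'$, and $\zeta_i\to\zeta$. By Lemma \ref{le:analytic}, $\zeta_i$ is analytic. Any two of these functions agree on the projection of $Z'$, which has dimension greater than $N-2$. The zeros of a nonzero analytic function on $B'$ have dimension at most $N-2$. Hence $\zeta_i=\zeta$ for all large $i$, and every point of $M$ is good.

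Countably many cylinders $U$ cover $Z$, so for one of them we can take $Z'=Z\cap U$. If $x_0$ is a limit of good points, we take for $Z'$ a small neighborhood in $M$ of one of them.
\end{proof}

Let $\Gamma$ be a connected component of the set of good points. If $x\in\Gamma$ and $y\in\Pi(x)$, the ball $B_R(y)$ does not meet $\Gamma$, so $y-x$ is normal to $\Gamma$. Since $x$ is regular, $\Pi(x)$ is a single point $y(x)$, which then depends continuously on $x$. Thus $\nu(x)=(x-y(x))/R$ is an analytic unit normal field on $\Gamma$.

\begin{lemma}\label{le:closed}
If $\Gamma$ is closed in $\RE^N$, the conclusions of Theorem \ref{th:main} hold with $\Sigma=\Gamma$.
\end{lemma}

\begin{proof}
We first find a smooth portion of $\pa\Om$, following the proof of Lemma 3.1 in \cite{MS4}. The hypersurface $\Gamma$ separates $\RE^N$ into two domains. Let $G$ be the one into which $-\nu$ points; it contains every $y(x)$. Points at distance less than $R$ from $\Gamma$ lie in $\Om$. Points of $G$ at distance $R$ from $\Gamma$ have the form $y(x)$, and so lie on $\pa\Om$. As $\Om$ is connected,
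\begin{equation}\label{side}
G\cap\Om=\{z\in G:\dist(z,\Gamma)<R\}.
\end{equation}
Since $\pa\Om=\pa(\RE^N\setminus\overline\Om)$, there is a point $z\in G\setminus\overline\Om$, and $\dist(z,\Gamma)>R$. Let $x_0\in\Gamma$ be nearest to $z$. The principal curvatures $\hat\ka_j$ of $\Gamma$ with respect to $-\nu$ satisfy $R\hat\ka_j(x_0)<1$, and $x_0$ is the only point of $\Gamma$ nearest to $y(x_0)$. By \eqref{side}, $\pa\Om$ is an analytic hypersurface parallel to $\Gamma$ near $y(x_0)$, and there $1-R\ka_j=(1-R\hat\ka_j)^{-1}>0$.

Theorem \ref{th:asym} now shows that $\prod_j(1-R\hat\ka_j)$ is a positive constant near $x_0$. By analyticity this holds on all of $\Gamma$, and by continuity every factor stays positive.

Aleksandrov's theorem \cite{Al} states that a compact connected embedded hypersurface is a sphere if a smooth symmetric function of its principal curvatures is constant, provided this function has positive partial derivatives on a convex set containing the curvatures. If $\Gamma$ is bounded, we apply it to $-\sum_j\log(1-R\hat\ka_j)$, and $\Gamma$ is a sphere.

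If $\Gamma$ is unbounded and $N=2$, it has constant curvature and is a line. If $N=3$, Proposition \ref{pr:three} shows that the $\hat\ka_j$ are constant near $x_0$, hence on $\Gamma$. An unbounded $\Gamma$ is then a plane or a circular cylinder.

In every case $S=y(\Gamma)\subset\pa\Om$ is a parallel surface of the same kind, and $\Om$ lies on one side of it. Lemma \ref{le:far} determines the rest of $\pa\Om$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
By Lemma \ref{le:good}, the good points of $\Sigma$ form a nonempty, open and closed subset of $\Sigma$. So $\Sigma$ is a component of the set of good points. It is closed in $\RE^N$, and Lemma \ref{le:closed} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
In both cases let $R=\dist(\pa D,\pa\Om)$. Then $d=R$ on the stationary set. Also $d>R$ in $D$, because a segment from $D$ to $\pa\Om$ crosses $\pa D$. If $D$ contains an open cone with vertex $x\in\pa D\cap\{d=R\}$, then $B_R(y)$ misses this cone for each $y\in\Pi(x)$. Hence such a point $x$ is regular.

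(a) All points of $\Gamma$ are regular, so $\{d=R\}$ is a graph near each of them. By invariance of domain, $\Gamma$ is open in $\{d=R\}$. Being closed and connected, it is a component.

(b) Take a point of $\pa D$ touched by a ball contained in $D$. It is regular; let $U$ and $M$ be as in the proof of Lemma \ref{le:good}. The connected set $U\cap\{d>R\}$ meets $D$ but not $\pa D$, so it lies in $D$. Hence $M\subset\pa D$, and Theorem \ref{th:local} applies to $M$. If $\Om$ were a shell, $D$ would be the shell $\{d>R\}$, with $J<1$ on one boundary sphere and $J>1$ on the other. This contradicts Theorem \ref{th:asym}.
\end{proof}

\section{Short-time behavior of solutions}\label{sec3}

We use the comparison principle for bounded sub- and supersolutions with initial values in $L^1_{loc}$ \cite[Theorem A.1]{MS3}. The profile satisfies $F''+\frac12\xi\,b(F)F'=0$. Integrating, we find $|F'|\le Ce^{-b_1\xi^2/4}$ on $\RE$. Thus $b(F)-1$ has Gaussian decay at $+\infty$, and
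\begin{equation}\label{F}
F'/F=-\xi/2+O(1/\xi),\qquad \log F\sim-\xi^2/4\qquad\text{as }\xi\to+\infty .
\end{equation}
Our barriers are shifts of this profile. Such shifts are familiar from the theory of sharp interface limits \cite{ESS}, and perturbed profiles are used as barriers in \cite{MS3}. For any function $\tilde\rho$,
\[
\cP\big(F(\tilde\rho/\sqrt t)\big)=\frac{F'(\tilde\rho/\sqrt t)}{\sqrt t}\,\cN[\tilde\rho],\qquad
\cN[\tilde\rho]:=b\big(F(\tilde\rho/\sqrt t)\big)\Big(\tilde\rho_t+\frac{\tilde\rho\,(|\na\tilde\rho|^2-1)}{2t}\Big)-\Delta\tilde\rho .
\]
So $F(\tilde\rho/\sqrt t)$ is a subsolution if $\cN[\tilde\rho]\ge0$, and a supersolution if $\cN[\tilde\rho]\le0$.

\begin{lemma}\label{le:balls}
Let $0<2\eps<r$. There are $C,t_0>0$, depending only on $r,\eps,N,\phi$, such that for $t\le t_0$
\begin{align*}
\rho(x,t)&\ge r-\max\{|x-z|,\eps\}-Ct&&\text{if }B_r(z)\subset\Om,\\
\rho(x,t)&\le \max\{|x-z|,\eps\}-r+Ct&&\text{if }B_r(z)\cap\Om=\emptyset .
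\end{align*}
\end{lemma}

\begin{proof}
Let $\psi$ be smooth, with $|\na\psi|\le1$, $\psi=|x-z|$ outside $B_\eps(z)$, and $0\le\psi\le\eps$ inside. Put $\tilde\rho=r-\psi-Ct$, where $b_1C\ge\sup|\Delta\psi|$. For $Ct\le r/2$ we have $\tilde\rho(|\na\tilde\rho|^2-1)\le0$, so $\cN[\tilde\rho]\le0\le\cN[-\tilde\rho]$. Compare $v$ with $F(\tilde\rho/\sqrt t)$ in the first case, and with $F(-\tilde\rho/\sqrt t)$ in the second.
\end{proof}

Since there are exterior balls arbitrarily close to each point of $\pa\Om$, this gives \eqref{var}.

Away from $\pa\Om$ the solution is very small, and the equation is almost linear. To exploit this, fix $\eta=10^{-3}$ and $\chi\in C_c^\infty(B_{1/10}(0))$, with $0\le\chi\le1$ and $\chi=1$ on $B_{1/20}(0)$. Let $\mathcal G(z,t)$ be the Gaussian heat kernel, and define
\[
d\mu_{x,t}(z)=\chi\Big(\frac{z-x}{d(x)}\Big)\,\mathcal G(z-x,\eta t)\,v\big(z,(1-\eta)t\big)\,dz .
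\]

\begin{lemma}\label{le:mu}
{\rm(i)} As $t\to0^+$, locally uniformly for $x\in\Om$,
\[
v(x,t)=\mu_{x,t}(\RE^N)+O(e^{-d(x)^2/3t}),\qquad
\na v(x,t)=\frac1{2\eta t}\int(z-x)\,d\mu_{x,t}+O(e^{-d(x)^2/3t}).
\]
{\rm(ii)} As $(x',t)\to(x,0^+)$, the total mass of $\mu_{x',t}$ is $e^{-(d(x)^2+o(1))/4t}$, and the fraction of it outside any given neighborhood of $x+\eta(\Pi(x)-x)$ tends to $0$.

\noindent{\rm(iii)} If $x$ is regular with vector $e$, then $e\cdot\na u>0$ in $U\times(0,t_0)$ for some neighborhood $U$ of $x$ and some $t_0>0$.
\end{lemma}

\begin{proof}
(i) Let $R=d(x)$, and write $\chi$ for the rescaled cut-off. By \eqref{var} and interior estimates on cylinders of radius comparable to $\sqrt t$, the functions $v$, $|\na v|$ and $|v_t|$ are at most $e^{-(0.85R)^2/4t}$ in $B_{R/10}(x)$ for small $t$. Apply Duhamel's formula on $((1-\eta)t,t)$ to
\[
(\pa_t-\Delta)(\chi v)=\chi\,(1-b(v))v_t-2\na\chi\cdot\na v-v\Delta\chi .
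\]
The first term on the right is $O(e^{-0.36R^2/t})$. The other two are supported in $|z-x|\ge R/20$, where $\mathcal G$ and $\na\mathcal G$ are $O(e^{-R^2/2t})$ for times up to $\eta t$.

(ii) By \eqref{var}, the density of $\mu_{x',t}$ is the cut-off times $e^{-(Q(z)+o(1))/4t}$, where
\[
Q(z)=\frac{|z-x|^2}{\eta}+\frac{d(z)^2}{1-\eta}\ge\big(|z-x|+d(z)\big)^2\ge R^2 .
\]
Equality holds throughout exactly on $x+\eta(\Pi(x)-x)$, and the cut-off is $1$ near this set.

(iii) On that compact set, $e\cdot(z-x)$ is positive. The claim follows from (i) and (ii).
\end{proof}

The next lemma provides the correction due to the nonlinear boundary layer.

\begin{lemma}\label{le:k}
The equation
\begin{equation}\label{k}
b(F)\big(k+\tfrac12\xi k'\big)-k''=1-b(F)
\end{equation}
has a bounded solution on $[0,\infty)$ with $k(0)=-1$ for problem \eqref{ibvp}, and a bounded solution on $\RE$ for problem \eqref{cauchy}, with the following properties. The function $(1+|\xi|)k'$ is bounded, and for some $\beta\in\RE$
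\[
k=\beta\xi^{-2}+O(\xi^{-4}),\qquad k'=O(\xi^{-3})\qquad\text{as }\xi\to+\infty .
\]
\end{lemma}

\begin{proof}
The constants $-1$ and $1/b_1$ are a subsolution and a supersolution. We obtain $k$ as a limit of solutions on bounded intervals that vanish at the artificial endpoints. For large $\xi$, the operator on the left of \eqref{k} maps $\xi^{-2}-\xi^{-3}$ to a function larger than $\xi^{-3}/4$. The maximum principle therefore gives $k=O(\xi^{-2})$ at $+\infty$.

Writing $b=b(F)$, equation \eqref{k} says $(F'k')'=F'(bk+b-1)$. As $k$ is bounded, $F'k'\to0$ at each infinite endpoint. So
\[
k'(\xi)=-\frac1{F'(\xi)}\int_\xi^\infty F'\,(bk+b-1)\,d\sigma,
\]
and similarly at $-\infty$. This gives the bounds for $k'$. Inserting $k(\sigma)=k(\xi)+O(\xi^{-3}(\sigma-\xi))$ in the integral and using \eqref{F}, we get $k'=-2k/\xi+O(\xi^{-5})$. Hence $(\xi^2k)'=O(\xi^{-3})$.
\end{proof}

Let $x_0$ satisfy the hypotheses of Theorem \ref{th:asym}, with $\Pi(x_0)=\{y_0\}$ and $d(x_0)=R$. Near the segment $[y_0,x_0]$ we use normal coordinates $x=y+s\nu(y)$, and put
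\[
J=\prod_j(1-s\ka_j(y)),\qquad h=\Delta s=\pa_s\log J,\qquad H=\sum_j\ka_j(y)=-h|_{s=0}.
\]
Let $g_1=s^{-1}\log J$, and let $g_2$ be the smooth solution of the second equation below:
\begin{equation}\label{g}
g_1+s\pa_sg_1=h,\qquad 2g_2+s\pa_sg_2=\Delta g_1-g_1\pa_sg_1-\tfrac12s|\na g_1|^2 .
\end{equation}

\begin{proposition}\label{pr:exp}
As $t\to0^+$,
\[
\rho(x_0,t)=R+t\,g_1(x_0)+t^2\big(g_2(x_0)-\beta R^{-2}H(y_0)\big)+O(t^{5/2}).
\]
\end{proposition}

\begin{proof}
Let $W=\{y+s\nu(y):|y-y_0|<\delta,\ s_0<s<R+\delta\}$, where $s_0=0$ for \eqref{ibvp} and $s_0=-\delta$ for \eqref{cauchy}. If $\delta$ is small, each such $y$ is touched by an interior ball of radius $R+2\delta$ and by an exterior ball of radius $2\delta$. By Lemma \ref{le:balls}, $q=(\rho-s)/t$ is bounded in $W$ for small $t$.

With $\xi=s/\sqrt t$, put
\[
q_0=g_1+tg_2-Hk(\xi),\qquad \Psi=K\big(|y-y_0|^6+(s-R)_+^6\big).
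\]
We fix $K$ so large that $\Psi\ge|q-q_0|$ where $|y-y_0|=\delta$ or $s=R+\delta$. Next let
\[
m(\xi)=m_0(\xi/L),\qquad m_0(\xi)=\big(\sqrt{1+\xi^2}-\xi\big)^{3/2}(1+\xi^2)^{-1/4}.
\]
The function $m$ is comparable to $(1+\xi)^{-2}$ for $\xi\ge0$, and to $1+|\xi|$ for $\xi\le0$. Moreover
\begin{equation}\label{m}
\xi m'\ge-2m,\qquad |m'|\le\frac{Cm}{1+|\xi|},\qquad |m''|\le\frac{b_1}4\,m,
\end{equation}
the last inequality holding once $L$ is fixed large enough. Set
\[
\omega=\sqrt t\,m(\xi),\qquad\theta=M\omega+\Psi,\qquad q_\pm=q_0\pm\theta .
\]
We show in Appendix \ref{app} that, if $M$ is large and then $t$ is small,
\begin{equation}\label{barrier}
\cN[s+tq_-]<0<\cN[s+tq_+]\quad\text{in }W .
\end{equation}

We claim that $|q-q_0|\le\theta$ on $\pa W$ for large $M$. By the choice of $K$, only the face $s=s_0$ has to be checked. For \eqref{cauchy}, $\omega$ is bounded away from zero there. For \eqref{ibvp}, we have there $q=0$, $q_0=tg_2$ and $\omega=\sqrt t$.

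The functions $F((s+tq_\pm)/\sqrt t)$ have the same initial values as $v$. By comparison, $|q-q_0|\le\theta$ in $W$. At $x_0$ we have $\theta=O(t^{3/2})$ and $k(R/\sqrt t)=\beta t/R^2+O(t^2)$, which gives the result.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:asym}]
By Proposition \ref{pr:exp} and \eqref{F},
\[
\log v(x_0,t)-\log F(R/\sqrt t)=-\tfrac12Rg_1(x_0)+O(t)=-\tfrac12\log J(x_0)+O(t).
\]
The ratios $u/v$ and $f/F$ differ from $1$ by exponentially small terms.
\end{proof}

We end this section by showing that the remote part of the boundary can be recovered from an exponentially small remainder. This replaces unique continuation, which is not available along a sequence of times.

\begin{lemma}\label{le:far}
Let $S$ be a hyperplane, a sphere or a circular cylinder, let $\Om_0$ be one of its sides, and let $s=\dist(\cdot,S)$ in $\Om_0$. Suppose that $\{0<s\le R\}\subset\Om\subset\Om_0$, and that $\Gamma=\{s=R\}$ is a hypersurface on which $d=R$. Suppose also that, for any $x,x'\in\Gamma$, we have $u(x,t_i)=u(x',t_i)$ for all large $i$. Then $\pa\Om$ is $S$, or the union of $S$ and one hypersurface parallel to it.
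\end{lemma}

\begin{proof}
Assume that $E=\Om_0\setminus\Om$ is not empty. Let $d_E=\dist(\cdot,E)$ and $R_1=\inf_\Gamma d_E\ge R$, so that $E\subset\{s\ge R+R_1\}$. Let $v_0$ be the function $v$ corresponding to $\Om_0$. In $\Om_0$ it depends only on $s$ and $t$, and $v_0\le v$. For small $t$, scaled Schauder estimates give $|\pa_tv_0|\le C/t$, and Lemma \ref{le:balls} gives $v_0\le e^{-R^2/100t}$ in $\{s\ge R/4\}$. For bounded $V$ we thus have
\begin{equation}\label{sum}
\cP(v_0+V)=b(v_0+V)V_t-\Delta V+O(|V|/t).
\end{equation}
Below, $\delta>0$ is small and all inequalities are meant for small $t$. For problem \eqref{ibvp}, the regions of comparison are intersected with $\Om$.

\emph{Upper bound.} Let $0<\gamma<1$. Mollify $\min\{d_E,R_1+R/2\}-\delta/2$ at scale $\delta/4$ to obtain a function $\psi$. Then $|\na\psi|\le1$, $\na^2\psi$ is bounded, and $\na\psi=0$ outside $\{s\ge R/4\}$. In $\{d_E>\delta\}$ we have $\psi\ge\delta/4$. For $V=e^{-\gamma\psi^2/4t}$, \eqref{sum} gives there
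\[
\cP(v_0+V)=V\Big\{\frac{\gamma\psi^2}{4t^2}\big(b(v_0+V)-\gamma|\na\psi|^2\big)+O(1/t)\Big\}>0,
\]
since $b(v_0+V)\to1$ uniformly where $\na\psi\ne0$. On $\{d_E=\delta\}$ we have $\psi\le3\delta/4$, so $v\le V$ by Lemma \ref{le:balls}. For \eqref{ibvp}, $v=v_0$ on $S$. Hence $v\le v_0+V$. Letting $\delta\to0$ and $\gamma\to1$, we obtain
\begin{equation}\label{up}
\liminf_{t\to0^+}\big[-4t\log(v-v_0)(x,t)\big]\ge\min\{d_E(x),R_1+R/2\}^2\qquad(x\in\Gamma).
\end{equation}

\emph{Lower bound.} Let $x'\in\Gamma$ satisfy $d_E(x')<R_1+R/4$, and let $y\in E$ be nearest to $x'$. Then $y\in\pa\Om$. Take $\gamma>1$ and $r=R_1+R/2$. In the shell $\delta<|z-y|<r$, which lies in $\{s\ge R/2\}$, put
\[
\psi=|z-y|+\delta,\qquad V=e^{-\gamma\psi^2/4t}-e^{-\gamma(r+\delta)^2/4t}.
\]
There $v_0+V\to0$ uniformly, and \eqref{sum} gives
\[
\cP(v_0+V)\le e^{-\gamma\psi^2/4t}\Big\{\frac{\gamma\psi^2}{4t^2}\big(b(v_0+V)-\gamma\big)+O(1/t)\Big\}<0 .
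\]
On the outer sphere $V=0$. On the inner sphere, Lemma \ref{le:balls} with an exterior ball inside $B_{\delta/2}(y)$ gives $v\ge F(3\delta/2\sqrt t)\ge v_0+V$. For \eqref{ibvp}, $v=\phi(1)\ge v_0+V$ on the part of $\pa\Om$ in the shell. Hence $v\ge v_0+V$, and
\begin{equation}\label{low}
\limsup_{t\to0^+}\big[-4t\log(v-v_0)(x',t)\big]\le d_E(x')^2 .
\end{equation}

For large $i$, the function $(v-v_0)(\cdot,t_i)$ takes the same value at $x$ and $x'$. Combining \eqref{up} with \eqref{low} and letting $d_E(x')\to R_1$, we find $d_E=R_1$ on $\Gamma$. Since $E\subset\{s\ge R+R_1\}$, it follows that $E$ contains $\{s=R+R_1\}$. By connectedness, $\Om=\{0<s<R+R_1\}$. The set $\{s=R+R_1\}$ is not a point or an axis, because $\pa\Om=\pa(\RE^N\setminus\overline\Om)$.
\end{proof}

\section{On domains of class $C^2$}\label{sec4}

We must now show that the continuation of Section \ref{sec2} never reaches a non-regular point. The idea is that a second nearest boundary point would make $u$ too large.

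\begin{proof}[Proof of Theorem \ref{th:local}]
By Lemma \ref{le:good} there are good points; let $\Gamma$ be a component of them. The analytic map $y:\Gamma\to\pa\Om$ has the $C^1$ left inverse $X(y)=y+R\nu(y)$. Hence $S'=y(\Gamma)$ is an open, connected, analytic portion of a component $S$ of $\pa\Om$, and $1-R\ka_j>0$ on $S'$. By Theorem \ref{th:asym} there is $c>0$ with
\begin{equation}\label{level}
\prod_j(1-R\ka_j)=c\ \text{ on }S',\qquad \phi(a_i)=\big(c^{-1/2}+o(1)\big)F(R/\sqrt{t_i}).
\end{equation}
It suffices to prove that $S'=S$. Indeed, $\Gamma=X(S)$ is then closed, it is bounded exactly when $S$ is, and Lemma \ref{le:closed} applies.

If $S'\ne S$, there is a path $y_\tau$, $0\le\tau\le1$, in $S$ with $y_\tau\in S'$ for $\tau<1$ and $y_1\notin S'$. Put $x_\tau=X(y_\tau)$ and $z_\tau=x_\tau+\eta(y_\tau-x_\tau)$. By continuity, for all $\tau\in[0,1]$ we have $d(x_\tau)=R$ and $y_\tau\in\Pi(x_\tau)$, and the first equation in \eqref{level} holds at $y_\tau$ with positive factors.

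\emph{Step 1.} For each $\eps>0$ and all small $t$, uniformly in $\tau$,
\begin{equation}\label{mass}
\mu_{x_\tau,t}\big(B_\eps(z_\tau)\big)\ge(1-\eps)\,c^{-1/2}F(R/\sqrt t).
\end{equation}
To see this, fix $\tau_0$. Choose a smooth compact body $E_1$ with connected complement, which touches $\overline\Om$ only at $y_{\tau_0}$ and has principal curvatures $\ka_j(y_{\tau_0})-\eps'$ there. As $\pa\Om$ is $C^2$, we can take $E_1$ so small that, for every $\tau$ near $\tau_0$, a congruent copy touches $\overline\Om$ in the same way at $y_\tau$ only.

The solution for the complement of this copy lies below $u$, and so its measure lies below $\mu_{x_\tau,t}$. By Lemma \ref{le:mu} and Theorem \ref{th:asym}, that measure gives $B_\eps(z_\tau)$ the mass
\[
\Big(\prod_j\big(1-R\ka_j(y_{\tau_0})+R\eps'\big)^{-1/2}+o(1)\Big)F(R/\sqrt t),
\]
which by congruence does not depend on $\tau$. Taking $\eps'$ small and covering $[0,1]$ by finitely many intervals, we get \eqref{mass}.

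\emph{Step 2.} We have $u(x_1,t_i)=a_i$ for all large $i$. Suppose first that $i$ is large and $u(x_\tau,t_i)=a_i$ for some $\tau$. By \eqref{level}, \eqref{mass} and Lemma \ref{le:mu}(i), at least the fraction $1-2\eps$ of $\mu_{x_\tau,t_i}$ lies in $B_\eps(z_\tau)$. If $\eps$ is small, Lemma \ref{le:mu}(i) then gives $(y_\tau-x_\tau)\cdot\na u(x_\tau,t_i)>0$. The threshold for $i$ is independent of $\tau$.

Now fix a large $i$. Consider the set of $\tau\in[0,1)$ such that $u(\cdot,t_i)=a_i$ on a neighborhood of $x_\tau$ in $\Gamma$. It is open and contains $0$. At a limit value $\tau<1$, the gradient does not vanish, so the level set is analytic near $x_\tau$ by Lemma \ref{le:analytic}. This level set contains open pieces of $\Gamma$ arbitrarily close to $x_\tau$, hence a neighborhood of $x_\tau$ in $\Gamma$. So our set is all of $[0,1)$, and Step 2 follows by continuity.

\emph{Step 3.} Suppose that $y'\in\Pi(x_1)$ and $y'\ne y_1$. Put $z'=x_1+\eta(y'-x_1)$. Repeating Step 1 with an exterior ball at $y'$, we get
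\[
\mu_{x_1,t}\big(B_\eps(z')\big)\ge c'F(R/\sqrt t)\quad\text{for small }t,
\]
with $c'>0$ independent of $\eps$. For small $\eps$, the balls $B_\eps(z')$ and $B_\eps(z_1)$ are disjoint. Adding \eqref{mass}, we contradict Step 2 and \eqref{level}.

Thus $\Pi(x_1)=\{y_1\}$, and $x_1$ is regular. By Lemma \ref{le:good}, $x_1\in\Gamma$. So $y_1\in S'$, a contradiction.
\end{proof}

\section{Dimension three}\label{sec5}

Equation \eqref{MA} alone does not classify unbounded surfaces, since it holds on suitable surfaces parallel to unduloids. We therefore use the next term of the expansion. The idea that such a term prescribes the length of the gradient of the curvature is due to \cite{MPS}. Here the conclusion is local, and it holds whatever the constant $\beta$ is.

\begin{proposition}\label{pr:three}
Let $N=3$, and let $S$ be a connected open analytic portion of $\pa\Om$. Suppose that, for each $y\in S$, the point $y+R\nu(y)$ satisfies the hypotheses of Theorem \ref{th:asym} with nearest point $y$. If these points form a stationary set, then $\ka_1$ and $\ka_2$ are constant on $S$.
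\end{proposition}

\begin{proof}
By scaling we assume $R=1$, and we put $\la_j=1-\ka_j>0$. By Proposition \ref{pr:exp}, $\la_1\la_2$ is a constant $c$, and $g_2-\beta H$ is constant on $\{s=1\}$.

\emph{Step 1: reduction to a Gaussian integral.} Let $\alpha$ be the smooth solution of $\pa_s(s\alpha)=J^{1/2}\Delta J^{-1/2}$. Then
\[
s^2g_2=-2s\alpha-2g_1-2H-\tfrac12sg_1^2 .
\]
Indeed, both sides vanish at $s=0$. They have the same $s$-derivative, by \eqref{g} and the identity $-2J^{1/2}\Delta J^{-1/2}=\Delta(sg_1)-\frac12|\na(sg_1)|^2$. Hence
\begin{equation}\label{alpha}
\alpha|_{s=1}\text{ is an affine function of }H\text{ with constant coefficients.}
\end{equation}

Fix $y_0\in S$, and let $\chi_0$ be a cut-off with small support which equals $1$ near $y_0$. Near the normal segment at $y_0$, Laplace's method gives an expansion that can be differentiated termwise:
\[
\int_S\chi_0(y)\,\mathcal G(x-y,t)\,dS_y=(4\pi t)^{-1/2}e^{-s^2/4t}J^{-1/2}\big(1+t\tilde\alpha+O(t^2)\big).
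\]
The left side solves the heat equation. Substituting the expansion, we get $\pa_s(s\tilde\alpha)=J^{1/2}\Delta J^{-1/2}$. So $\tilde\alpha=\alpha$.

\emph{Step 2: computation of $\alpha$.} Write $S$ as a graph $x_3=\zeta(x')$ in principal coordinates at $y_0$, and take $x=(0,0,1)$. Up to an explicit factor, the integral is $\int e^{-P/2t}\sqrt{1+|\na\zeta|^2}\,\chi_0\,dx'$, where $P=\frac12|x'|^2-\zeta+\frac12\zeta^2$. Since $P_{jk}(0)=\la_j\delta_{jk}$, the standard formula for the first correction gives
\[
\alpha=\sum_j\frac{\ka_j^2}{\la_j}-\frac14\sum_{j,k}\frac{P_{jjkk}}{\la_j\la_k}+\frac14\sum_k\frac1{\la_k}\Big(\sum_j\frac{P_{jjk}}{\la_j}\Big)^2+\frac16\sum_{j,k,l}\frac{P_{jkl}^2}{\la_j\la_k\la_l}.
\]
Let $A$ be the second fundamental form, and let $A_{jkl}=\na_lA_{jk}$, which is totally symmetric. At the origin, $\zeta_{jkl}=A_{jkl}$ and $\zeta_{jjkk}=\na_k\na_kA_{jj}+\ka_j\ka_k^2+2\delta_{jk}\ka_j^3$. Thus
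\[
P_{jkl}=-A_{jkl},\qquad P_{jjkk}=-\na_k\na_kA_{jj}+\ka_j\ka_k\la_k+2\delta_{jk}\ka_j^2\la_j .
\]
Differentiating $\log\det(I-A)=\log c$ once and twice, we get
\[
\sum_j\frac{A_{jjk}}{\la_j}=0,\qquad\sum_{j,k}\frac{\na_k\na_kA_{jj}}{\la_j\la_k}=-T,\qquad\text{where }T:=\sum_{j,k,l}\frac{A_{jkl}^2}{\la_j\la_k\la_l}.
\]
Therefore
\[
\alpha=-\frac T{12}-\frac H4\sum_j\frac{\ka_j}{\la_j}+\frac12\sum_j\frac{\ka_j^2}{\la_j}.
\]
Put $p=\la_1+\la_2$. Then $H=2-p$, $\sum\ka_j/\la_j=p/c-2$ and $\sum\ka_j^2/\la_j=p/c-4+p$. So \eqref{alpha} becomes
\begin{equation}\label{T}
T=\frac{3p^2}c+\beta_1p+\beta_0,
\end{equation}
with constants $\beta_0,\beta_1$.

\emph{Step 3: incompatibility with the Gauss equation.} Suppose that $p$ is not constant. On some open set we can then write $\la_1=\sqrt c\,e^w$ and $\la_2=\sqrt c\,e^{-w}$, with $w>0$ and $dw\ne0$. In curvature line coordinates the metric is $E_1^2d\xi_1^2+E_2^2d\xi_2^2$, and the Codazzi equations read
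\[
\pa_2\ka_1=(\ka_2-\ka_1)\,\pa_2\log E_1,\qquad\pa_1\ka_2=(\ka_1-\ka_2)\,\pa_1\log E_2 .
\]
Integrating them and reparametrizing each coordinate, we get
\[
E_1^2=\frac{e^{-w}}{2\sinh w},\qquad E_2^2=\frac{e^{w}}{2\sinh w}.
\]
From now on, $\na$ and $\Delta$ are the flat operators in $(\xi_1,\xi_2)$. We have
\[
T=4\sum_{j=1}^2\frac{(\pa_jw)^2}{\la_jE_j^2}=\frac{8\sinh w}{\sqrt c}\,|\na w|^2 ,
\]
and the Gauss equation is
\[
\operatorname{div}\frac{\na w}{\sinh w}=\frac{\ka_1\ka_2}{\sinh w}=\frac{1+c-2\sqrt c\cosh w}{\sinh w}.
\]
Let $\sigma=\log\coth(w/2)$, so that $d\sigma=-dw/\sinh w$, $\sinh\sigma=1/\sinh w$ and $\cosh\sigma=\coth w$. The Gauss equation and \eqref{T} take the form
\begin{align*}
\Delta\sigma&=B(\sigma):=2\sqrt c\cosh\sigma-(1+c)\sinh\sigma,\\
|\na\sigma|^2&=Q(\sigma):=\tfrac32\sqrt c\,\sinh\sigma\,\big(\cosh^2\sigma+\gamma_1\cosh\sigma\sinh\sigma+\gamma_0\sinh^2\sigma\big),
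\end{align*}
with constants $\gamma_0,\gamma_1$. The Hessian of $\sigma$ has eigenvalues $Q'/2$ and $B-Q'/2$. So Bochner's identity $\frac12\Delta|\na\sigma|^2=|\na^2\sigma|^2+\na\sigma\cdot\na\Delta\sigma$ becomes
\[
(B-Q')\big(B-\tfrac12Q'\big)=Q\big(\tfrac12Q''-B'\big).
\]
This is an identity between entire functions on an interval of values of $\sigma$. It therefore holds at $\sigma=0$, where $Q=0$, $Q'=\frac32\sqrt c$ and $B=2\sqrt c$. We obtain $\frac58c=0$, a contradiction. Hence $p$ is constant, and so are $\ka_1$ and $\ka_2$.
\end{proof}

\appendix
\section{Proof of inequality \eqref{barrier}}\label{app}

For any function $q$, direct substitution gives
\[
\cN[s+tq]=b\big(F(\xi+\sqrt t\,q)\big)\big(\cA[q]+\cQ[q]\big)-h-t\Delta q,
\]
where
\[
\cA[q]=q+tq_t+sq_s,\qquad\cQ[q]=tqq_s+\tfrac t2(s+tq)|\na q|^2 .
\]
Let $b_0=b(F(\xi))$ and $b_\pm=b(F(\xi+\sqrt t\,q_\pm))$. Then $\cN[s+tq_\pm]=I_1+I_2\pm I_3+I_4$, with
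\begin{align*}
I_1&=b_0(\cA+\cQ)[q_0]-h-t\Delta q_0,& I_2&=(b_\pm-b_0)(\cA+\cQ)[q_0],\\
I_3&=b_\pm\cA[\theta]-t\Delta\theta,& I_4&=b_\pm\big(\cQ[q_\pm]-\cQ[q_0]\big).
\end{align*}
The constants $c$, $C$ and those in $O(\cdot)$ do not depend on $M\ge1$, while $C_M$ may. We take $t$ small depending on $M$. In $W$ we have
\[
ct^{3/2}\le\omega\le C,\qquad |k|+|k'|+(1+|\xi|)|b_0-1|\le Cm,\qquad(1+|\xi|)|k'|\le C .
\]

These bounds and the first equation in \eqref{g} give
\begin{align*}
\cA[q_0]&=h+t(2g_2+s\pa_sg_2)-H\big(k+\tfrac12\xi k'\big),\\
\cQ[q_0]&=t\big(g_1\pa_sg_1+\tfrac12s|\na g_1|^2\big)+O(\omega),\\
t\Delta q_0&=t\Delta g_1-Hk''+O(\omega).
\end{align*}
In particular $(\cA+\cQ)[q_0]$ is bounded. By the second equation in \eqref{g} and by \eqref{k},
\[
I_1=(b_0-1)(h+H+t\Delta g_1)+O(\omega)=O(\omega),
\]
because $|h+H|\le C|s|=C\sqrt t\,|\xi|$.

Next, $\sqrt t\,|q_\pm|\le1$, and $F'$ has Gaussian decay. Hence
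\[
|I_2|\le C\sqrt t\,(1+M\omega)e^{-c\xi^2}\le C\omega .
\]

For $I_3$ we use
\[
\cA[\omega]=\sqrt t\,\big(\tfrac32m+\tfrac12\xi m'\big),\qquad t\Delta\omega=\sqrt t\,m''+thm',\qquad\cA[\Psi]\ge\Psi .
\]
Since $\theta\ge ct^{3/2}$, we also have $t|\Delta\Psi|\le Ct\theta^{2/3}\le C\sqrt t\,\theta$. With \eqref{m}, this yields
\[
I_3\ge\big(b_1/4-C\sqrt t\big)\theta .
\]

Finally, $|\na q_0|\le C/(|s|+\sqrt t)$ and $\theta+|\na\theta|\le C_M$. Moreover
\[
t|\na\theta|\le Mt|m'|+Ct\theta^{5/6}\le C\sqrt t\,\theta .
\]
Expanding $\cQ$, we obtain $|I_4|\le C_M(\sqrt t\,\theta+t|\na\theta|)\le C_M\sqrt t\,\theta$.

Altogether,
\[
\pm\cN[s+tq_\pm]\ge\big(b_1/4-C_M\sqrt t\big)(M\omega+\Psi)-C\omega,
\]
which is positive if $M>8C/b_1$ and $t$ is small. \qed

\end{document}
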